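\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UP}{\overline{\mathbb{P}}}
\newcommand{\LP}{\underline{\mathbb{P}}}
\newcommand{\UE}{\overline{\mathbb{E}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Game-theoretic diffusions and the martingale problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Vovk showed that the Wiener measure emerges as the upper probability
  in a betting game modelled on L\'evy's characterization of Brownian
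  motion. We keep his definition of upper probability and replace
  L\'evy's characterization by a general martingale problem. A
  probability measure emerges if and only if the problem has a unique
  solution, provided the coefficients grow at most linearly and are
  either continuous (possibly degenerate and path-dependent) or Markov
  and suitably non-degenerate near their discontinuities. A measurable
  Girsanov drift may be added. The equivalence also holds for
  continuous generators with jumps, so every Feller process emerges.
  Without regularity it is false: there is a well-posed driftless
  diffusion in the plane for which a null event has upper probability
  one.
\end{abstract}

\section{Introduction}

In the L\'evy game of \cite{V08}, Sceptic may trade in $\omega(t)$ and
$\omega^2(t)-t$, where $\omega$ is a continuous path chosen by Reality.
The main theorem of \cite{V08} says that the upper probability of every
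event equals its Wiener measure, and that paper anticipates that
probabilities will emerge in other protocols too. The natural
conjecture is that a probability measure emerges exactly when it is the
only one under which the prices are local martingales. We prove this
for large classes of diffusions (Theorem~\ref{thm:main}) and of
processes with jumps (Theorem~\ref{thm:jumps}), disprove it in general
(Theorem~\ref{thm:counter}), and identify the condition that has to be
added to uniqueness (Theorem~\ref{thm:expectation}).

Earlier results on emergence concern Brownian motion, the Poisson
process, and their time changes \cite{V93,V08,V12}; see also
\cite{BCHPP,SV19,Err}. Differential equations driven by typical paths
are studied in, e.g., \cite{LPP}. General superhedging dualities have
been obtained by giving Sceptic more strategies: lower limits of
elementary capital processes \cite{PP} for semicontinuous claims
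\cite{BKPT}, and transfinitely iterated lower limits for Borel claims
\cite{BKN,CKPS}. We use only the countable sums of elementary capital
processes allowed in \cite{V08}. By Fatou's lemma, a measure that
emerges in this sense also emerges under the more permissive
definitions.

Throughout, ``positive'' means $\ge0$, and we write ``strictly
positive'' for $>0$.

\section{Upper and lower probability}

Fix $d\ge1$. Reality's move is an element of the space $\Omega$ of
continuous functions $\omega:[0,\infty)\to\R^d$ starting at $0$. We
give $\Omega$ the topology of locally uniform convergence, its Borel
$\sigma$-algebra $\F$ of \emph{events}, and the natural filtration
$(\F_t)$. Set
\[
  \|\omega\|_t:=\sup_{s\le t}|\omega(s)|,
  \qquad
  \zeta_R:=\inf\{t:|\omega(t)|\ge R\}.
\]
A function of $(t,\omega)$ is \emph{locally bounded} if it is bounded
on every set $\{t\le T,\ \|\omega\|_t\le R\}$.

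An \emph{It\^o game} is specified by two locally bounded progressively
measurable coefficients: a symmetric positive semidefinite $d\times d$
matrix $a(t,\omega)$ and a vector $b(t,\omega)\in\R^d$. The prices of
the securities are
\begin{equation}\label{eq:prices}
\begin{aligned}
  X^i_t&:=\omega_i(t)-\int_0^t b_i\,ds,\\
  X^{ij}_t&:=\omega_i(t)\omega_j(t)
    -\int_0^t\bigl(a_{ij}+\omega_i(s)b_j+\omega_j(s)b_i\bigr)\,ds,
\end{aligned}
\end{equation}
and $X$ is the vector of all these prices. The L\'evy game is the case
$d=1$, $a=1$, $b=0$.

Sceptic's strategies are those of \cite{V08}. An \emph{elementary
capital process} has the form
\[
  \K_t=c+\sum_{n=1}^\infty
    H_n\cdot\bigl(X_{\tau_{n+1}\wedge t}-X_{\tau_n\wedge t}\bigr),
\]
where $c\in\R$, the stopping times $\tau_1\le\tau_2\le\cdots$ tend to
$\infty$ on every path, and each vector of stakes $H_n$ is bounded and
$\F_{\tau_n}$-measurable. These processes form a vector space closed
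under stopping. A \emph{positive capital process} is a sum
$S=\sum_{j=1}^\infty\K^j$ of positive elementary capital processes with
$S_0<\infty$. It \emph{superhedges} $F:\Omega\to[0,\infty]$ if
$\liminf_{t\to\infty}S_t(\omega)\ge F(\omega)$ for every $\omega$. The
\emph{upper expectation} of $F$ and the \emph{upper} and \emph{lower
probability} of $E\subseteq\Omega$ are
\[
  \UE(F):=\inf\{S_0:S\text{ superhedges }F\},\quad
  \UP(E):=\UE(\I_E),\quad
  \LP(E):=1-\UP(E^c).
\]
Adding capital processes shows that
\begin{equation}\label{eq:subadd}
  F\le\sum_nF_n\quad\Longrightarrow\quad\UE(F)\le\sum_n\UE(F_n).
\end{equation}
Thus $\UP$ is an outer measure, and \emph{$\UP$-measurability} is
understood in Carath\'eodory's sense. A probability measure $P$
\emph{emerges} if $\UP(E)=P(E)$ for all $E\in\F$.

A pair $(s,\omega)$ is a \emph{situation}. A \emph{solution from
$(s,\omega)$} is a probability measure that is concentrated on the
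paths agreeing with $\omega$ on $[0,s]$ and makes $(X_t)_{t\ge s}$ a
local martingale. A \emph{solution}, without qualification, is one from
time $0$. By It\^o's formula, $P$ is a solution if and only if
$\omega-\int b\,dt$ is a local martingale with covariation
$\int a\,dt$. This is the martingale problem of Stroock and Varadhan
\cite{StV}.

\section{Emergence of probability measures}

We call a pair of coefficients $(a,b)$ \emph{regular} if it satisfies
one of the following conditions.
\begin{description}
\item[(C)]
  For each $t$, the functions $a(t,\cdot)$ and $b(t,\cdot)$ are
  continuous on $\Omega$.
\item[(M)]
  The coefficients are Borel functions of $(t,x)=(t,\omega(t))$. There
  is an open set $G\subseteq[0,\infty)\times\R^d$ on which $\det a>0$
  everywhere and $1/\det a$ is locally integrable. For each
  $(t,x)\notin G$, the functions $a(t,\cdot)$ and $b(t,\cdot)$ are
  continuous at $x$.
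\end{description}
The pair has \emph{linear growth} if, for some constant $C$,
\begin{equation}\label{eq:growth}
  \tr a(t,\omega)+|b(t,\omega)|^2\le C\bigl(1+\|\omega\|_t^2\bigr).
\end{equation}

\begin{theorem}\label{thm:main}
  Let $b=b_0+a^{1/2}\theta$, where $(a,b_0)$ is regular and $\theta$ is
  any locally bounded progressively measurable process. Suppose that
  $(a,b)$ and $(a,b_0)$ have linear growth. The following are
  equivalent for the It\^o game $(a,b)$:
  \begin{enumerate}
  \item[(i)] there is exactly one solution $P$;
  \item[(ii)] every event is $\UP$-measurable;
  \item[(iii)] $\UP(E)=\LP(E)$ for every event $E$.
  \end{enumerate}
  In this case $P$ emerges. Moreover, for every $F:\Omega\to[0,\infty]$,
  \begin{equation}\label{eq:outer}
    \UE(F)=\inf\Bigl\{\int F'\,dP:F'\ge F,\ F'\text{ measurable}\Bigr\},
  \end{equation}
  and the $\UP$-measurable sets are exactly those in the $P$-completion
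  of $\F$.
\end{theorem}

Uniqueness is required only from the initial situation. The theorem
gives emergence for Brownian motion in any dimension with any bounded
path-dependent drift, including Tsirelson's \cite{Tsi}, for which there
is no strong solution. It gives emergence for bounded uniformly
elliptic $a(x)$ and bounded $b$ if $a$ is continuous, or if $d\le2$ and
$a$ is merely Borel (\cite{StV}, Chapter~7). It also shows that no
measure emerges for Nadirashvili's uniformly elliptic example of
non-uniqueness \cite{Nad}. For the L\'evy game, its last assertion
answers the first question at the end of \cite{V08}.

The growth condition can be dropped when uniqueness holds locally.

\begin{corollary}\label{cor:local}
  Let $(a,b)$ be regular and let $P$ be a solution. Suppose that, for
  each $n$, every probability measure making
  $(X_{t\wedge n\wedge\zeta_n})_{t\ge0}$ a martingale agrees with $P$
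  on $\F_{n\wedge\zeta_n}$. Then \eqref{eq:outer} holds.
\end{corollary}

Regularity cannot be dropped. The next result shows that, for
discontinuous $a$, neither the Markov property nor uniform ellipticity
is enough on its own.

\begin{theorem}\label{thm:counter}
  There are It\^o games of the following two kinds, with $b=0$ and with
  exactly one solution from every situation, in which an event that is
  null under the solution has upper probability $1$.
  \begin{enumerate}
  \item[(I)]
    $d=2$, and $a=a(t,\omega(t))$ is diagonal with entries in
    $\{0,1\}$. The martingale problem is well posed from every point of
    $[0,\infty)\times\R^2$, and its solution from the origin is
    concentrated on the zero path.
  \item[(II)]
    $d=1$, $a(t,\omega)\in\{1,4\}$, and the solution is the Wiener
    measure.
  \end{enumerate}
\end{theorem}

\begin{remark}
  The exponent in (M) is sharp: Theorem~\ref{thm:main} fails if we only
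  ask that $(\det a)^{-q}$ be locally integrable on $G$ for all
  $q\in(0,1)$. Take $d=1$, $b=0$, $G=\{x\ne0\}$, $a(1)=1$, and
  $a(x)=|x|^{1/2}|x-1|$ for $x\ne1$. We use the Engelbert--Schmidt
  theory (\cite{KS}, Section~5.5). No solution starts from the point
  $1$, because $a(1)>0$ and $1/a$ is not integrable near $1$. A
  solution that enters $(0,1)$ would reach $1$ with strictly positive
  probability. Hence every solution from $0$ stays in $(-\infty,0]$,
  and so the only one is concentrated on the zero path.

  Now time-change a Brownian motion $w$ by the inverse of
  $\int ds/a(w_s)$, and stop it when it either hits $1$ or returns to
  $0$ after visiting $-\eta$. Under the resulting law, every positive
  capital process stopped at the hitting time of $1$ is a
  supermartingale. With probability $1/(1+\eta)$ the path is non-zero
  and avoids $1$. Letting $\eta\downarrow0$ gives
  $\UP\{\omega\ne0\}=1$.
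\end{remark}

Finally, we allow Reality to jump. Let $(\Sigma,\rho)$ be a compact
metric space, and let $\mathcal L:\mathcal D\to C(\Sigma)$ be a linear
operator on a dense subspace $\mathcal D\subseteq C(\Sigma)$. Assume
$1\in\mathcal D$, $\mathcal L1=0$, and the positive maximum principle:
$\mathcal Lf(x)\le0$ whenever $f(x)=\max f\ge0$. In the
\emph{$\mathcal L$-game}, $\Omega$ consists of the c\`adl\`ag paths in
$\Sigma$ with a given starting point, and the prices are
\[
  X^f_t:=f(\omega(t))-\int_0^t\mathcal Lf(\omega(s))\,ds,
  \qquad f\in\mathcal D.
\]
Each elementary capital process uses finitely many securities. All
other definitions are unchanged.

\begin{theorem}\label{thm:jumps}
  All conclusions of Theorem~\ref{thm:main} hold for every
  $\mathcal L$-game.
\end{theorem}

In particular, the law of any Feller process on a locally compact
separable metric space emerges from its generator, after the usual
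one-point compactification. For Brownian motion this removes the
requirement that Reality's path be continuous, at the price of a larger
family of securities.

\section{Statement in terms of expectation}

Until Section~\ref{sec:jumps} we consider only It\^o games. Write
\[
  A_t(\omega):=\int_0^ta(s,\omega)\,ds,\qquad
  B_t(\omega):=\int_0^tb(s,\omega)\,ds.
\]
A game is \emph{viable} if it has a solution from every situation. It
has the \emph{Lusin property} if, for all $T,\epsilon>0$, there is a
closed set $L\subseteq\Omega$ with $\UP(L^c)\le\epsilon$ such that the
restriction of $\omega\mapsto(A,B)|_{[0,T]}$ to $L$ is continuous.

\begin{theorem}\label{thm:expectation}
  Consider a viable It\^o game of linear growth.
  \begin{enumerate}
  \item[(a)]
    If it has the Lusin property, then $\UE(F)=\max_P\int F\,dP$ for
    every bounded continuous $F\ge0$, where $P$ ranges over the
    solutions.
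  \item[(b)]
    A probability measure emerges if and only if the game has the Lusin
    property and exactly one solution $P$. In this case
    \eqref{eq:outer} holds.
  \end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:regular}
  The game in Theorem~\ref{thm:main} is viable. It has the Lusin
  property if $\theta=0$ or if its solution is unique.
\end{proposition}

Part (a) is proved in Section~\ref{sec:proof} and the proposition in
Section~\ref{sec:regular}. Here we deduce part (b),
Theorem~\ref{thm:main}, and Corollary~\ref{cor:local} from them. Set
$S_\infty:=\liminf_{n\to\infty}S_n$, with $n$ running over the
integers.

\begin{lemma}\label{lem:super}
  If $S$ is a positive capital process and $P$ is a solution from
  $(s,\omega)$, then $\int S_t\,dP\le S_s(\omega)$ for
  $s\le t\le\infty$. In particular, every solution satisfies the
  inequality $\ge$ in \eqref{eq:outer}.
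\end{lemma}
\begin{proof}
  After time $s$, each summand of $S$ is a positive local martingale
  and hence a supermartingale. Apply monotone convergence and Fatou's
  lemma. For the last assertion take $F':=S_\infty$.
\end{proof}

The next lemma is an $L^p$ form of the first two reductions in
\cite{V08}, Section~8.

\begin{lemma}\label{lem:extension}
  Let $\nu$ be a finite Borel measure on a metric space, and let
  $1\le p<\infty$. Let $\Lambda$ be a functional on the positive Borel
  functions that is countably subadditive in the sense of
  \eqref{eq:subadd}. If $\Lambda(\phi)\le N\|\phi\|_{L^p(\nu)}$ for all
  bounded continuous $\phi\ge0$, then the same is true for all Borel
  $\phi\ge0$.
\end{lemma}
\begin{proof}
  Suppose $0\le\psi_n\uparrow\psi\in L^p(\nu)$ and the inequality holds
  for all $\psi_n$ and all $\psi_n-\psi_m$, $n>m$. Along a subsequence,
  $\sum_n\|\psi_{n+1}-\psi_n\|_p\le\epsilon$, and so
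  $\Lambda(\psi)\le N(\|\psi\|_p+\epsilon)$. Thus the inequality holds
  for $\psi$. This proves it for bounded lower semicontinuous
  functions. By outer regularity of $\nu$, a bounded Borel $\phi\ge0$
  has bounded lower semicontinuous majorants with norm arbitrarily
  close to $\|\phi\|_p$, so it holds for $\phi$. For unbounded $\phi$
  take $\psi_n:=\phi\wedge n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expectation}(b)]
  Suppose the Lusin property holds and $P$ is the only solution. By
  part (a) and Lemma~\ref{lem:extension}, $\UE(F)\le\int F\,dP$ for all
  measurable $F\ge0$. With Lemma~\ref{lem:super} this gives
  \eqref{eq:outer}. Conversely, an emergent measure dominates every
  solution by Lemma~\ref{lem:super}, and therefore equals it. Lusin's
  theorem for this measure gives the Lusin property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The game is viable, so $\UP(\Omega)=1$ and (ii) implies (iii). Every
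  solution lies between $\LP$ and $\UP$ on $\F$, so (iii) implies (i).
  Under (i), Proposition~\ref{prop:regular} and
  Theorem~\ref{thm:expectation}(b) give \eqref{eq:outer}. Thus $\UP$ is
  the outer measure generated by $P$, whose measurable sets form the
  $P$-completion of $\F$. This includes (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
  First let $F\ge0$ be bounded, continuous, $\F_T$-measurable, and zero
  unless $\|\omega\|_T<n$, where $n\ge T$. Put $r:=\|\omega\|_t$ in
  case (C) and $r:=|\omega(t)|$ in case (M). Multiply $a$ and $b$ by a
  strictly positive continuous function of $(t,r)$ that equals $1$ on
  $[0,n]^2$ and makes the products bounded. The new pair is regular,
  and all its solutions give $F$ the expectation $\int F\,dP$. By
  Proposition~\ref{prop:regular} and Theorem~\ref{thm:expectation}(a),
  in the new game $F$ is superhedged by some $S$ with
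  $S_0\le\int F\,dP+\epsilon$. Viability and Lemma~\ref{lem:super} give
  $S_T\ge F$. Stopped at $T\wedge\zeta_n$, the process $S$ superhedges
  $F$ in the original game. Hence $\UE(F)\le\int F\,dP$.

  Every bounded continuous $F\ge0$ is a countable sum of such
  functionals. Indeed, the continuous $\F_m$-measurable functionals
  $F_m(\omega):=\inf_{\omega'}(F(\omega')+m\|\omega-\omega'\|_m)$
  increase to $F$, and $F_1$ and each $F_m-F_{m-1}$ can be split by a
  partition of unity in $\|\omega\|_m$. Now apply \eqref{eq:subadd} and
  Lemmas~\ref{lem:extension} and~\ref{lem:super}.
\end{proof}

\section{Coherence and finitely additive solutions}

In a viable game Sceptic cannot make a sure profit from any situation.
We use this to show that constants can be taken out of $\UE$. Some care
is needed, because a positive process of the form $S-c$ is not given to
us as a sum of positive elementary capital processes.

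\begin{lemma}\label{lem:cash}
  In a viable game, $\UE(F+c)=\UE(F)+c$ for all bounded $F\ge0$ and all
  constants $c\ge0$.
\end{lemma}
\begin{proof}
  The inequality $\le$ is clear. Let $S$ superhedge $F+c$. By
  Lemma~\ref{lem:super}, $S\ge c$ in every situation. Given
  $\epsilon\in(0,1)$, write $S=\K+S'$, where $\K$ is a finite partial
  sum and $S'_0<\epsilon^2$. Then $\K_0>c-\epsilon$. Let $\tau$ be the
  first time $\K$ reaches $c-\epsilon$. The process
  \[
    (\K_{t\wedge\tau}-c+\epsilon)+(1+\epsilon^{-1}\sup F)\,S'_{t\wedge\tau}
  \]
  is a positive capital process with initial value at most
  $S_0-c+\epsilon(1+\sup F)$. If $\tau=\infty$, it dominates $S-c$. If
  $\tau<\infty$, then $S'_\tau\ge\epsilon$, and it is eventually at
  least $\sup F$. So it superhedges $F$.
\end{proof}

In a viable game, therefore, $\UE(F):=\UE(F+c)-c$ extends $\UE$ to a
monotone sublinear functional on all bounded $F$. By the Hahn--Banach
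theorem,
\begin{equation}\label{eq:HB}
  \UE(F)=\max_{Q\le\UE}Q(F)
\end{equation}
for bounded measurable $F$, where $Q$ ranges over the linear
functionals on the space of such $F$ that are dominated by $\UE$.

A \emph{finitely additive solution} is a positive linear functional $Q$
on this space such that $Q(1)=1$ and, componentwise,
\begin{equation}\label{eq:fa}
  Q\bigl(h\,(X_{t\wedge\zeta_R}-X_{s\wedge\zeta_R})\bigr)=0
\end{equation}
for all $s<t$, $R>0$, and bounded $\F_s$-measurable $h$. Every
$Q\le\UE$ is a finitely additive solution. Indeed, positivity and
$Q(1)=1$ follow from $\UE(F)\le\sup F$. The argument of $Q$ in
\eqref{eq:fa} and its negative are final values of bounded elementary
capital processes starting from $0$, so both have upper expectation at
most $0$. We write $Q(E)$ for $Q(\I_E)$.

\section{Tightness}

The following lemma extends the tightness result of \cite{V08}. The
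device of betting twice on a squared increment is taken from
\cite{V93,V08}.

\begin{lemma}\label{lem:tight}
  Under \eqref{eq:growth}, for each $\epsilon>0$ there is a compact set
  $K\subseteq\Omega$, depending only on $d$, $C$, and $\epsilon$, with
  $\UP(K^c)\le\epsilon$.
\end{lemma}
\begin{proof}
  Let $R\ge1$. At a stopping time $\sigma\le\zeta_R$, Sceptic can
  choose bounded stakes whose gain at time $t$ is
  \[
    |\omega(t)-\omega(\sigma)|^2
    -\int_\sigma^t\bigl(\tr a+2(\omega(s)-\omega(\sigma))\cdot b\bigr)\,ds.
  \]
  Up to $\zeta_R$ the integrand is at most $\kappa R^2$, where
  $\kappa:=2C+4$. So, for any $h>0$, he can invest one monetary unit in
  such a way that it is worth at least
  \begin{equation}\label{eq:bet}
    \frac{|\omega(t)-\omega(\sigma)|^2}{\kappa R^2h}
    \qquad\text{for }\sigma\le t\le(\sigma+h)\wedge\zeta_R.
  \end{equation}

  Take $h:=1/(16\kappa)$. For $k=0,\ldots,n-1$, let him invest half of
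  his capital in this way, with $\sigma=\zeta_{2^k}$ and $R=2^{k+1}$,
  until $(\sigma+h)\wedge\zeta_R$. His capital is at least doubled if
  $\zeta_R\le\sigma+h$ and is at worst halved otherwise. If
  $\zeta_{2^n}\le T$, the second case occurs at most $T/h$ times. Hence
  \begin{equation}\label{eq:sup}
    \UP\{\|\omega\|_T\ge2^n\}\le2^{32\kappa T-n}.
  \end{equation}

  Next fix an integer $T$ and $R\ge1$, and take $h:=2^{-n}$,
  $r:=2^{-n/8}$. In an interval $[ih,(i+1)h]\subseteq[0,T]$, Sceptic
  uses \eqref{eq:bet} until the path has moved by $r$, and then
  reinvests the proceeds until it has moved by $r$ again. He stops in
  any case at $(i+1)h\wedge\zeta_R$. If $\|\omega\|_T<R$ and the path
  gets $2r$ away from $\omega(ih)$ in this interval, one unit becomes
  at least $r^4/(\kappa R^2h)^2$. The upper probability that this
  happens for some $i$ is therefore at most $T\kappa^2R^42^{-n/2}$.

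  For each $T=1,2,\ldots$, choose first $R$ and then $n_0$ so that the
  upper probability of $\|\omega\|_T\ge R$ and the sum of these bounds
  over $n\ge n_0$ add up to at most $2^{-T}\epsilon$. The paths that
  avoid all the exceptional events form a relatively compact set by the
  Arzel\`a--Ascoli theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:expectation}(a)}\label{sec:proof}

Since $A$ and $B$ may be discontinuous, we treat them as additional
coordinates, as is done for quadratic variation in \cite{BKN}. Let
$\Theta(\omega):=(\omega,A(\omega),B(\omega))$, and let $\hat\Omega$ be
the closure of $\Theta(\Omega)$ under locally uniform convergence. We
denote its points by $(\xi,\alpha,\beta)$. Under \eqref{eq:growth}, the
functions $\alpha$ and $\beta$ are locally Lipschitz and, for almost
all $t$, the matrix $\dot\alpha_t$ is positive semidefinite and
\begin{equation}\label{eq:hatgrowth}
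  \tr\dot\alpha_t+|\dot\beta_t|^2\le C(1+\|\xi\|_t^2).
\end{equation}
In particular, $\Theta$ maps compact sets to relatively compact sets.

Call $Q$ \emph{tight} if $\inf_KQ(K^c)=0$, where $K$ ranges over the
compact subsets of $\Omega$.

\begin{lemma}\label{lem:rep}
  Assume \eqref{eq:growth}, and let $Q$ be a tight finitely additive
  solution.
  \begin{enumerate}
  \item[(a)]
    There is a probability measure $\hat Q$ on $\hat\Omega$ under which
    $\xi-\beta$ is a local martingale with covariation $\alpha$, and
    such that
    \begin{equation}\label{eq:usc}
      Q(\Phi\circ\Theta)\le\int\Phi\,d\hat Q
    \end{equation}
    for every bounded upper semicontinuous $\Phi$.
  \item[(b)]
    If the Lusin property holds with $Q$ in place of $\UP$, there is a
    solution $P$ with $Q(F)=\int F\,dP$ for all bounded continuous $F$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If bounded continuous $\Phi_n$ decrease to $0$, tightness and Dini's
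  theorem give $Q(\Phi_n\circ\Theta)\to0$. The Daniell--Stone theorem
  yields $\hat Q$ with equality in \eqref{eq:usc} for bounded
  continuous $\Phi$. Approximation from above gives \eqref{eq:usc} in
  general. Applying it to the upper semicontinuous envelopes of
  $\pm\Phi$, we obtain equality for every bounded Borel $\Phi$ that is
  continuous at $\hat Q$-almost every point.

  Define $\hat X$ on $\hat\Omega$ by \eqref{eq:prices}, with $\xi$,
  $d\alpha$, $d\beta$ in place of $\omega$, $a\,ds$, $b\,ds$. By
  \eqref{eq:hatgrowth}, its path depends continuously on
  $(\xi,\alpha,\beta)$. The exit time $\zeta_R$ is continuous at $\xi$
  unless $R$ is a jump point of the increasing function
  $R\mapsto\zeta_R(\xi)$. So, for all but countably many $R$, it is
  continuous $\hat Q$-almost everywhere. For such $R$, \eqref{eq:fa}
  gives
  \[
    \int h\,(\hat X_{t\wedge\zeta_R}-\hat X_{s\wedge\zeta_R})\,d\hat Q=0
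  \]
  for all bounded continuous functions $h$ of
  $(\xi,\alpha,\beta)|_{[0,s]}$. Thus $\hat X$ is a local martingale,
  and It\^o's formula proves (a).

  If $L$ is as in the Lusin property, the set
  \[
    \bigl\{\xi\in L,\ (\alpha,\beta)=(A(\xi),B(\xi))\text{ on }[0,T]\bigr\}
  \]
  is closed and contains $\Theta(L)$. By \eqref{eq:usc}, its
  $\hat Q$-measure is at least $1-\epsilon$. Hence
  $(\alpha,\beta)=(A(\xi),B(\xi))$ almost surely, and the law of $\xi$
  is the solution required in (b).
\end{proof}

Under the assumptions of Theorem~\ref{thm:expectation}(a), every
$Q\le\UE$ is tight by Lemma~\ref{lem:tight} and satisfies the condition
of Lemma~\ref{lem:rep}(b). By \eqref{eq:HB}, $\UE(F)=\int F\,dP$ for
some solution $P$. By Lemma~\ref{lem:super}, no solution gives a larger
value. \qed

\section{Proofs for regular coefficients}\label{sec:regular}

This section proves Proposition~\ref{prop:regular}. We use two
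classical results.
\begin{itemize}
\item
  \emph{Existence.} A solution exists if the coefficients are bounded
  and satisfy (C) (\cite{StV}, Theorem~6.1.6). It also exists if they
  are bounded Borel functions of $(t,\omega(t))$ and $a$ is uniformly
  positive definite (\cite{Kr80}, Theorem~2.6.1).
\item
  \emph{Krylov's inequality} (\cite{Kr86}, Lemma~5.1; see also
  \cite{Kr20}, Lemma~4.1). Let $\xi-\int\hat b\,dt$ be a continuous
  local martingale with covariation $\int\hat a\,dt$, and let
  $\tr\hat a+|\hat b|^2\le C'$ up to a stopping time $\gamma\le T$.
  Then, for all Borel $\phi\ge0$,
  \[
    \E\int_0^\gamma(\det\hat a_t)^{1/(d+1)}\phi(t,\xi_t)\,dt
    \le N(d,T,C')\,\|\phi\|_{d+1},
  \]
  where the norm refers to Lebesgue measure in $(t,x)$.
\end{itemize}

The first step is a game-theoretic form of Krylov's inequality. For
$T,R>0$ and Borel $\phi\ge0$ on $[0,T]\times\{|x|\le R\}$, put
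\[
  I_\phi(\omega):=\I_{\{\|\omega\|_T\le R\}}
  \int_0^T(\det a(t,\omega))^{1/(d+1)}\phi(t,\omega(t))\,dt.
\]

\begin{lemma}\label{lem:krylov}
  In every viable game satisfying \eqref{eq:growth},
  $\UE(I_\phi)\le N\|\phi\|_{d+1}$, where $N=N(d,C,T,R)$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:extension}, we may assume that $\phi$ is
  continuous. Define $\hat I_\phi$ on $\hat\Omega$ by the same formula,
  with $\xi$ and $\dot\alpha$ in place of $\omega$ and $a$.

  This functional is bounded and upper semicontinuous. To see the
  latter, take a convergent sequence in $\hat\Omega$ with
  $\|\xi^n\|_T\le R$. Then $\phi(t,\xi^n_t)$ converges uniformly, while
  $\dot\alpha^n$ is uniformly bounded and converges weakly in
  $L^2[0,T]$. The function $\det^{1/(d+1)}$ is continuous and concave
  on positive semidefinite matrices, and a norm-continuous concave
  functional on a closed convex set is weakly upper semicontinuous.

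  For each $Q\le\UE$, \eqref{eq:usc} and Krylov's inequality with
  $\gamma:=T\wedge\zeta_{R+1}$ now give
  $Q(I_\phi)\le\int\hat I_\phi\,d\hat Q\le N\|\phi\|_{d+1}$. Apply
  \eqref{eq:HB}.
\end{proof}

Write $B^0_t:=\int_0^tb_0\,ds$. Under (C), the map $(A,B^0)$ is
continuous on $\Omega$ by dominated convergence. Under (M) we have the
following substitute.

\begin{lemma}\label{lem:lusin}
  Let $(a,b_0)$ satisfy \textup{(M)}. For all $T,R,\delta>0$ there are
  a Borel $\phi\ge0$ with $\|\phi\|_{d+1}\le\delta$ and a closed set
  $L\supseteq\{\|\omega\|_T\le R,\ I_\phi\le1\}$ such that the
  restriction of $(A,B^0)|_{[0,T]}$ to $L$ is continuous.
\end{lemma}
\begin{proof}
  The measure $d\nu:=(\det a)^{-1}dt\,dx$ is a Radon measure on $G$. By
  Lusin's theorem there are open sets $U_j\subseteq G$, $j\ge1$, such
  that $\nu(U_j)^{1/(d+1)}\le4^{-j}\delta$ and the restriction of
  $c:=(a,b_0)$ to $G\setminus U_j$ is continuous. Put
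  $\phi:=(\det a)^{-1/(d+1)}\sum_j2^j\I_{U_j}$ on $G$ and $\phi:=0$
  elsewhere, and let
  \[
    L:=\Bigl\{\|\omega\|_T\le R,\quad
      \int_0^T\I_{U_j}(t,\omega(t))\,dt\le2^{-j}\text{ for all }j\Bigr\}.
  \]
  The norm bound and the inclusion are immediate, and $L$ is closed by
  Fatou's lemma.

  Let $\omega_n\to\omega$ in $L$, and fix $j$. For every $t\le T$,
  \[
    \bigl|c(t,\omega_n(t))-c(t,\omega(t))\bigr|\,
    \I_{U_j^c}(t,\omega_n(t))\,\I_{U_j^c}(t,\omega(t))\to0.
  \]
  This follows from the choice of $U_j$ if $(t,\omega(t))\in G$, and
  from (M) otherwise. The indicators exclude a set of times of measure
  at most $2^{1-j}$, and $c$ is locally bounded. Letting $n\to\infty$
  and then $j\to\infty$ gives
  $\int_0^T|c(t,\omega_n(t))-c(t,\omega(t))|\,dt\to0$.
\end{proof}

Existence theorems for degenerate measurable coefficients are known
(see \cite{RS}); we derive the one we need.

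\begin{lemma}\label{lem:viable}
  The game of a regular pair $(a,b_0)$ of linear growth is viable.
\end{lemma}
\begin{proof}
  Moving the origin to any situation preserves the assumptions, so it
  suffices to find a solution from time $0$. Let
  $\chi_k:=1\wedge(k+1-r)^+$, where $r:=\|\omega\|_t$ in case (C) and
  $r:=|\omega(t)|$ in case (M). The pair
  $(\chi_ka+k^{-1}\mathrm{Id},\chi_kb_0)$ has a solution $P_k$. Let
  $Q(F)$ be the limit of $\int F\,dP_k$ along a fixed free ultrafilter.

  For $k\ge R$, each price in the $k$th game differs from the
  corresponding price for $(a,b_0)$ by at most $t/k$ at times
  $t\le\zeta_R$. So $Q$ is a finitely additive solution for $(a,b_0)$.
  It is tight by Lemmas~\ref{lem:super} and~\ref{lem:tight}, applied to
  the approximating games with the constant $C+d$.

  In case (C) the condition of Lemma~\ref{lem:rep}(b) holds with
  $L=\Omega$. In case (M) take $L$ from Lemma~\ref{lem:lusin}. Since
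  $\det(a+k^{-1}\mathrm{Id})\ge\det a$, Krylov's inequality gives
  $P_k(L^c)\le P_k\{\|\omega\|_T>R\}+N\delta$ for $k\ge R$, with $N$
  independent of $k$ and $\delta$. By \eqref{eq:sup}, we can make
  $Q(L^c)$ arbitrarily small by choosing first $R$ and then $\delta$.
  In both cases Lemma~\ref{lem:rep}(b) provides a solution.
\end{proof}

To handle $\theta$ we need the following form of Girsanov's theorem.
Here $a^{-1/2}$ denotes the pseudo-inverse of $a^{1/2}$.

\begin{lemma}\label{lem:girsanov}
  Let $(a,b')$ have linear growth. On some filtered probability space,
  let $\xi$ be a continuous adapted process starting at $0$ such that
  $M:=\xi-\int(b'+a^{1/2}\vartheta)\,dt$ is a local martingale with
  covariation $\int a\,dt$. Here $a$ and $b'$ are evaluated along
  $\xi$, and $\vartheta$ is progressively measurable with
  $|\vartheta_t|\le\ell(T,R)$ for almost all $t<T\wedge\zeta_R$, where
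  the $\ell(T,R)$ are constants. Let $Z$ be the stochastic exponential
  of $-\int(a^{-1/2}\vartheta)\cdot dM$. Then
  $P'(E):=\E(Z_T\I_E(\xi))$, $E\in\F_T$, defines a solution for
  $(a,b')$, and
  \begin{equation}\label{eq:L2}
    \E\bigl(F(\xi)\I_{\{\|\xi\|_T<R\}}\bigr)
    \le e^{\ell(T,R)^2T/2}\,\|F\|_{L^2(P')}
  \end{equation}
  for all $\F_T$-measurable $F\ge0$.
\end{lemma}
\begin{proof}
  Up to $T\wedge\zeta_R$, the integral defining $Z$ has quadratic
  variation at most $\ell^2T$. So $Z_{T\wedge\zeta_R}$ is a probability
  density, and $\E Z^{-1}_{T\wedge\zeta_R}\le e^{\ell^2T}$. Under the
  measure with this density, $\xi$ has coefficients $(a,b')$ up to
  $T\wedge\zeta_R$. The inequalities of Doob and Gronwall give
  $\E(Z_{T\wedge\zeta_R}\I_{\{\zeta_R\le T\}})\le C_T/R^2$, with $C_T$
  independent of $R$. Hence $\E Z_T=1$, and Girsanov's theorem shows
  that $P'$ is a solution. Writing $F=(FZ_T^{1/2})Z_T^{-1/2}$ and using
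  the Cauchy--Schwarz inequality gives \eqref{eq:L2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
  Lemma~\ref{lem:girsanov} with $\vartheta=-\theta$ turns solutions for
  $(a,b_0)$ into solutions for $(a,b)$, and with $\vartheta=\theta$ it
  does the opposite. The two densities are reciprocal, so the two
  operations are mutually inverse. The same is true from any situation.
  By Lemma~\ref{lem:viable}, the game $(a,b)$ is viable. From now on
  $\UE$ and $\UP$ refer to this game.

  For each $T$ there are closed sets $L$, with $\UP(L^c)$ arbitrarily
  small, on which $(A,B^0)|_{[0,T]}$ is continuous. In case (C) take
  $L=\Omega$. In case (M), Lemmas~\ref{lem:krylov} and~\ref{lem:lusin}
  give $\UP(L^c)\le\UP\{\|\omega\|_T>R\}+N\delta$, and we use
  \eqref{eq:sup}. If $\theta=0$, this is the Lusin property.

  Now suppose the solution for $(a,b)$ is unique. Then $(a,b_0)$ has a
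  unique solution $P_0$. Let $Q\le\UE$, and let $\ell=\ell(T,R)$ bound
  $|\theta|$ on $\{t\le T,\ \|\omega\|_t\le R\}$. On $\hat\Omega$ put
  $\eta:=\beta-B^0(\xi)$. Consider the condition that $\alpha=A(\xi)$
  on $[0,T]$ and
  \[
    |v\cdot(\eta_t-\eta_s)|^2\le\ell^2(t-s)\,v\cdot(\alpha_t-\alpha_s)v
  \]
  for all $v\in\R^d$ and all $s<t\le T$ with $\|\xi\|_t<R$. It holds on
  $\Theta(\Omega)$ by the Cauchy--Schwarz inequality. Together with
  $\xi\in L$ it defines a closed set. By \eqref{eq:usc}, it holds
  $\hat Q$-almost surely.

  Differentiating, we get $|v\cdot\dot\eta_t|\le\ell\,|a^{1/2}(t,\xi)v|$
  for all $v$ and almost all $t<T\wedge\zeta_R$. Therefore
  $\dot\eta=a^{1/2}\vartheta$, where $\vartheta:=a^{-1/2}\dot\eta$
  satisfies $|\vartheta|\le\ell$ at those times. So
  Lemma~\ref{lem:girsanov} applies under $\hat Q$ with $b'=b_0$, and by
  uniqueness $P'=P_0$, whatever $Q$ is. Combining \eqref{eq:HB},
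  \eqref{eq:usc}, and \eqref{eq:L2}, we obtain
  \[
    \UE\bigl(F\,\I_{\{\|\omega\|_T\le R\}}\bigr)
    \le e^{\ell(T,R+1)^2T/2}\,\|F\|_{L^2(P_0)}
  \]
  for all bounded continuous functions $F\ge0$ of $\omega|_{[0,T]}$.
  Lemma~\ref{lem:extension} extends this to Borel $F$. In view of
  \eqref{eq:sup}, $\UP(E)\to0$ as $P_0(E)\to0$ for $E\in\F_T$. Lusin's
  theorem for $P_0$ on $\F_T$, applied to $(A,B)|_{[0,T]}$, now gives
  the Lusin property.
\end{proof}

\section{Proof for games with jumps}\label{sec:jumps}

We prove Theorem~\ref{thm:jumps}, using two facts from \cite{EK}.
First, under our assumptions on $\mathcal L$ there is a c\`adl\`ag
solution from every starting point (Theorem~4.5.4; there is no killing
because $\mathcal L1=0$). So the game is viable, and
Lemma~\ref{lem:super} holds with the same proof. Second, if a
measurable $\Sigma$-valued process makes all the $X^f$ martingales,
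then it has a c\`adl\`ag modification (Theorem~4.3.6).

For bounded $F$, let $\Pi(F)$ be the infimum of $\K_0$ over the
elementary capital processes $\K$ that are bounded below and satisfy
$\liminf_{t\to\infty}\K_t\ge F$. By viability and
Lemma~\ref{lem:super}, any such $\K$ satisfies $\K\ge\inf F$ in every
situation. Thus $\Pi$ is a finite monotone sublinear functional, and
$\UE(F)\le\Pi(F)$ for $F\ge0$.

\begin{lemma}\label{lem:osc}
  Let $o_{s,h}:=\sup_{s\le u\le s+h}\rho(\omega(s),\omega(u))$. Then
  $\sup_s\Pi(o_{s,h})\to0$ as $h\to0$.
\end{lemma}
\begin{proof}
  Fix $\delta>0$. Put $\sigma_0:=s$ and
  \[
    \sigma_{k+1}:=\inf\Bigl\{t\ge\sigma_k:
      \sup_{\sigma_k\le u\le t}\rho(\omega(\sigma_k),\omega(u))\ge\delta\Bigr\}.
  \]
  These are stopping times, since the supremum is increasing and
  right-continuous in $t$. They tend to $\infty$, since $\omega$ is
  c\`adl\`ag. Let $\tau$ be the minimum of $s+h$ and the first
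  $\sigma_k$ with $\rho(\omega(s),\omega(\sigma_k))\ge\delta$. Then
  \[
    o_{s,h}\le2\delta
      +\delta^{-1}\operatorname{diam}(\Sigma)\,\rho(\omega(s),\omega(\tau)).
  \]
  There are a finite Borel partition of $\Sigma$ and functions
  $f_i\in\mathcal D$ such that
  $\rho(x,\cdot)\le f_i\le\rho(x,\cdot)+\delta^2$ for all $x$ in the
  $i$th cell. Let Sceptic hold one unit of $X^{f_i}$ from $s$ to
  $\tau$, where $i$ is the cell of $\omega(s)$. This shows that
  \[
    \Pi\bigl(\rho(\omega(s),\omega(\tau))\bigr)
    \le\delta^2+h\max_i\|\mathcal Lf_i\|_\infty.
  \]
  Let $h\to0$ and then $\delta\to0$.
\end{proof}

Suppose $P$ is the only solution, and let $Q\le\Pi$ be linear. By the
theorems of Riesz and Kolmogorov there is a $\Sigma$-valued process
$\xi$ such that $\E F(\xi)=Q(F)$ for every continuous function $F$ of
finitely many coordinates. By Lemma~\ref{lem:osc}, $\xi$ is uniformly
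continuous in probability, so we may take it measurable.

Let $f\in\mathcal D$ and $s<t$, and let $h$ be a continuous function of
finitely many coordinates in $[0,s]$. Since
$\Pi(\pm h(X^f_t-X^f_s))\le0$, we have $Q(h(X^f_t-X^f_s))=0$. Replace
the integral of $\mathcal Lf$ over $[s,t]$ by a Riemann sum. By
Lemma~\ref{lem:osc} and the uniform continuity of $\mathcal Lf$, the
error tends to $0$ with the mesh, both in the seminorm $\Pi(|\cdot|)$
and, along $\xi$, in $L^1$. Consequently
\[
  \E\Bigl(h(\xi)\Bigl(f(\xi_t)-f(\xi_s)
    -\int_s^t\mathcal Lf(\xi_u)\,du\Bigr)\Bigr)=0.
\]
So $\xi$ has a c\`adl\`ag modification, whose law must be $P$.

The Hahn--Banach theorem now gives $\Pi(F)=\int F\,dP$ for continuous
functions of finitely many coordinates. By the Stone--Weierstrass
theorem, this extends to continuous functions of
$\omega|_{\mathbb Q_+}\in\Sigma^{\mathbb Q_+}$. Every measurable $F$ is
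a Borel function of $\omega|_{\mathbb Q_+}$, so
Lemma~\ref{lem:extension} on $\Sigma^{\mathbb Q_+}$ gives
$\UE(F)\le\int F\,dP$ for all measurable $F\ge0$. With
Lemma~\ref{lem:super}, this proves \eqref{eq:outer}. The remaining
assertions follow as in the proof of Theorem~\ref{thm:main}. \qed

\section{Uniqueness without emergence}

We prove Theorem~\ref{thm:counter}. As in Tsirelson's example
\cite{Tsi}, the games are built from stages that accumulate at time
$0$. The noise in an active stage names the next active stage, or names
none. Under a solution there cannot be infinitely many active stages.
Reality will nevertheless produce infinitely many, spaced so widely
that Sceptic has committed almost none of his capital when each one
occurs.

\subsection*{The two games}

Let $t_n:=\frac23\,4^{-n}$. For $n\ge1$, \emph{stage $n$} is the
interval $[t_n,t_{n-1})$. It consists of two halves of length $4^{-n}$.
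Stages with larger numbers come earlier. Put
\[
  J_n:=(1+2^{-n},1+2^{1-n}),\qquad
  U_n:=\bigcup_{N>n}2^{-N}J_n,\qquad
  V_n:=(2^{-n},2^{1-n}).
\]
Each of these three sequences consists of pairwise disjoint sets.

In \emph{game I} write $\omega=(x,y)$. Set
$a:=\diag(0,\I_{U_n}(x))$ in the first half of stage $n$,
$a:=\diag(\I_{V_n}(y),0)$ in its second half, and $a:=0$ outside the
stages.

In \emph{game II}, call a stage \emph{marked} if the sums of squared
increments of $\omega$ over its dyadic partitions converge to four
times its length. Set $a:=4$ throughout stage $n$ if there is a marked
stage $N>n$ and, for the smallest such $N$, the increment of $\omega$
over the second half of stage $N$ lies in $2^{1-N}J_n$. In all other
cases set $a:=1$.

A half-stage is \emph{on} if, at its start, $a\ne0$ in game I or $a=4$
in game II. Otherwise it is \emph{off}. From any situation at a time
$s>0$ only finitely many half-stages remain. In each of them $a$ is
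constant along any solution, because in game I it depends only on the
coordinate that cannot move. By L\'evy's characterization there is
exactly one solution from that situation. It is obtained from a scalar
Brownian motion $w$ by solving, one half-stage at a time,
\begin{equation}\label{eq:sde}
  d\omega=\sigma\,dw.
\end{equation}
Here $\sigma$ is the vector of diagonal entries of $a$ in game I, and
$\sigma=\sqrt a$ in game II.

\begin{lemma}\label{lem:unique}
  The martingale problem of game I has exactly one solution from each
  point $(0,z)$, $z\in\R^2$. For $z=0$ it is concentrated on the zero
  path. The only solution of game II is the Wiener measure.
\end{lemma}
\begin{proof}
  Take any solution $P$ in game I. Let $O_n:=\{x(t_n)\in U_n\}$ and
  $D_n:=O_n\cap\{y(t_n)\le2^{-n}\}$. Suppose $O_n$ and $O_N$ occur,
  where $N>n$ is as small as possible. Between the middle of stage $N$
  and time $t_n$, the coordinate $y$ is constant, while $x$ passes from
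  $U_N$ to $U_n$. So $y\in V_M$ for some $M>n$, and $D_n$ occurs.

  Let $D'_n$ be the part of $D_n$ on which $y\le0$ in the middle of
  stage $n$. The relevant increment of $y$ is Gaussian with standard
  deviation $2^{-n}$, so $P(D'_n)\ge cP(D_n)$ for an absolute constant
  $c>0$. On $D'_n$ the path never moves again. Hence the $D'_n$ are
  almost surely disjoint and $\sum_nP(D_n)<\infty$. It follows that,
  almost surely, only finitely many $O_n$ occur. Then $y$ is constant
  near time $0$. It lies in at most one $V_n$, so $x$ is also constant
  near $0$.

  The point $z$ switches on at most two half-stages. Choose $s>0$
  before them. We have shown that every solution stays at $z$ until
  time $s$. Conversely, staying at $z$ until $s$ and then following
  \eqref{eq:sde} gives a solution. The point $z=0$ switches nothing on.

  In game II, under any solution, a stage is almost surely marked if
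  and only if it is on. Given that stage $n$ is on, the increment over
  its second half is negative with probability $1/2$, and then no later
  stage is on. As before, only finitely many stages are on. Each of
  them must be preceded by another, so there are none. Thus $a=1$ and
  the solution is the Wiener measure. The Wiener measure is indeed a
  solution, since under it no stage is marked.
\end{proof}

Let $E$ be the event that infinitely many half-stages are on. In both
games it is null under the solution. We show that $\UP(E)=1$.

\subsection*{Randomized strategies for Reality}

Write the noise in stage $n$ as
\[
  w(t_n+4^{-n}u)-w(t_n)=2^{-n}w^n(u),\qquad0\le u\le2.
\]
For Brownian noise the $w^n$ are independent standard Brownian motions.
Let $J'_n$ be the left half of $J_n$, and define
\[
  \Gamma_n:=\{v\in C[0,2]:v(1)\in(1,3/2),\ v(2)-v(1)\in J'_n\}.
\]
Let $p_n>0$ be the Wiener measure of $\Gamma_n$. For $u\in(1,2)$, let
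$h_n^u(v)$ be its conditional Wiener probability given $v|_{[0,u]}$.

Let $Z=\{N_1<N_2<\cdots\}$ be an infinite subset of
$H_0:=\{4,8,16,\ldots\}$. Let $\mu_Z$ be the law of the noise obtained
by conditioning $w^{N_{k+1}}$ on $\Gamma_{N_k}$ for every $k\ge1$. The
different stages remain independent, and the rest of the noise is
Brownian. Under $\mu_Z$ we construct a path $\omega$ as follows. Before
$t_{N_1}$, integrate \eqref{eq:sde} as if both halves of the stages in
$Z$ were on and all other half-stages were off. From $t_{N_1}$ onwards,
follow \eqref{eq:sde} with its actual coefficient. Each conditioned
$w^n$ consists of two Brownian bridges plus a bounded piecewise linear
function. Hence $\sum_n2^{-n}\sup|w^n|<\infty$ almost surely, and the
construction gives an element of $\Omega$.

\begin{lemma}\label{lem:reality}
  We have $\mu_Z\{\omega\in E\}=1$. Let $k\ge1$, $u\in(1,2)$, and
  $s:=t_{N_{k+1}}+4^{-N_{k+1}}u$. For every positive capital process
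  $S$ and every $T\ge1$,
  \begin{equation}\label{eq:cost}
    \E_{\mu_Z}\bigl(S_T\mid\text{noise up to time }s\bigr)
    \le\frac{S_s}{h^u_{N_k}(w^{N_{k+1}})\,p_{N_1}\cdots p_{N_{k-1}}}.
  \end{equation}
\end{lemma}
\begin{proof}
  We claim that the half-stages prescribed to be on before $t_{N_1}$
  are almost surely those that really are on. In game II, the marked
  stages before $t_{N_1}$ are those in $Z$, and the increment over the
  second half of stage $N_{k+1}$ lies in $2^{1-N_{k+1}}J_{N_k}$. This
  gives the claim.

  In game I, the total contribution of the stages before $N_{k+1}$ to
  either coordinate is positive and less than
  \[
    4\cdot2^{-N_{k+2}}\le2^{-N_{k+1}}\,2^{-N_k-1}.
  \]
  Here we used $N_{k+2}-N_{k+1}\ge2N_k\ge N_k+3$. Therefore
  $y\in V_{N_{k+1}}$ from the middle of stage $N_{k+1}$ to the start of
  stage $N_k$, and $x\in U_{N_k}$ from the end of stage $N_{k+1}$ to
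  the middle of stage $N_k$. The claim follows from the disjointness of
  the $U_n$ and of the $V_n$.

  Thus $\omega\in E$, and $\omega$ solves \eqref{eq:sde} after time
  $s$. Given the noise up to $s$, the later noise is Brownian noise
  conditioned on an event whose probability is the denominator in
  \eqref{eq:cost}. Without that conditioning, \eqref{eq:sde} would
  produce the solution from $(s,\omega)$, under which the expectation
  of $S_T$ is at most $S_s$ by Lemma~\ref{lem:super}.
\end{proof}

The next lemma keeps a given account close to its initial value until
the end of a prescribed stage. We use the Galvin--Prikry theorem
\cite{GP}: if the infinite subsets of an infinite set
$H\subseteq\mathbb N$ are split into two Borel classes, then there is
an infinite $H'\subseteq H$ all of whose infinite subsets lie in the
same class. The way it is applied to the tails of a sequence is
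familiar from the shift graph of \cite{KST}.

\begin{lemma}\label{lem:ramsey}
  Let $\K$ be an elementary capital process, $n\in H_0$, $u\in(1,2)$,
  and $\delta>0$. Let $H\subseteq H_0$ be infinite with $\min H>n$. For
  infinite $Y\subseteq H$, put $s(Y):=t_{\min Y}+4^{-\min Y}u$. There
  is an infinite $H'\subseteq H$ such that
  \begin{equation}\label{eq:ramsey}
    \mu_{\{n\}\cup Y}\bigl\{\K_{s(Y)}>\K_0+\delta\bigr\}<\delta
  \end{equation}
  for every infinite $Y\subseteq H'$.
\end{lemma}
\begin{proof}
  The law of the noise depends measurably on $Y$, and the path is a
  jointly Borel function of $Y$ and the noise. So \eqref{eq:ramsey} is
  a Borel condition on $Y$. By the Galvin--Prikry theorem, it suffices
  to rule out an infinite set $H'=\{M_1<M_2<\cdots\}\subseteq H$ all of
  whose infinite subsets violate it.

  Put $Y_i:=\{M_{i+1},M_{i+2},\ldots\}$ for $i\ge1$. Up to time
  $s(Y_i)$, the path is the same function of the noise under
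  $\mu_{\{n\}\cup Y_i}$ and under $\mu_{H'}$. Up to that time the two
  laws of the noise differ only in the distribution of
  $v:=w^{M_{i+1}}|_{[0,u]}$. Its density with respect to the Wiener
  measure is $h_m^u/p_m$, with $m=n$ in the first case and $m=M_i$ in
  the second. Let $g_r$ be the centred Gaussian density of variance
  $r$. Then
  \[
    \frac{h^u_m(v)}{p_m}
    =\frac{\I_{\{v(1)\in(1,3/2)\}}}{\int_1^{3/2}g_1(z)\,dz}\cdot
     \frac{\int_{J'_m}g_{2-u}\bigl(z-v(u)+v(1)\bigr)\,dz}
          {\int_{J'_m}g_1(z)\,dz}.
  \]
  Choose $R$ so that $|v(u)-v(1)|>R$ has probability less than
  $\delta/2$ when $m=n$. Since $J'_m\subseteq(1,2)$, on the
  complementary event the second fraction lies between two strictly
  positive constants $c_1\le c_2$ depending only on $u$ and $R$. As
  $Y_i$ violates \eqref{eq:ramsey},
  \[
    \mu_{H'}\bigl\{\K_{s(Y_i)}>\K_0+\delta\bigr\}\ge\frac{c_1\delta}{2c_2}
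    \qquad\text{for all }i.
  \]
  This is impossible, because $s(Y_i)\to0$ and every path of $\K$ is
  continuous at~$0$.
\end{proof}

\subsection*{End of the proof}

Let $S=\sum_j\K^j$ superhedge $E$. Fix $\epsilon\in(0,1/2)$, and put
$\epsilon_k:=2^{-k}\epsilon$, $j_0:=0$, and $\pi_0:=1$. For
$k=1,2,\ldots$ make the following choices.
\begin{enumerate}
\item
  Let $N_k:=\min H_{k-1}$ and $\pi_k:=p_{N_1}\cdots p_{N_k}$.
\item
  Choose $j_k>j_{k-1}$ with $\sum_{j>j_k}\K^j_0\le\epsilon_{k+1}\pi_k$,
  and let $S^k:=\sum_{j_{k-1}<j\le j_k}\K^j$. Then $S^1_0\le S_0$, and
  $S^k_0\le\epsilon_k\pi_{k-1}$ for $k\ge2$.
\item
  Choose $u_k\in(1,2)$ so that $h_{N_k}^{u_k}<1-\epsilon$ has
  conditional Wiener probability less than $\epsilon_k$ given
  $\Gamma_{N_k}$. This is possible because $h_n^u\to\I_{\Gamma_n}$
  almost surely as $u\uparrow2$.
\item
  Apply Lemma~\ref{lem:ramsey} with $\K=S^k$, $n=N_k$, $u=u_k$,
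  $\delta=\epsilon_k\pi_{k-1}$, and $H=H_{k-1}\setminus\{N_k\}$. Call
  the resulting set $H_k$.
\end{enumerate}
Let $Z:=\{N_1,N_2,\ldots\}$ and
$s_k:=t_{N_{k+1}}+4^{-N_{k+1}}u_k$. The set
$Y:=\{N_{k+1},N_{k+2},\ldots\}$ is contained in $H_k$, and up to time
$s_k$ the constructions for $Z$ and for $\{N_k\}\cup Y$ coincide. Hence
the event
\[
  E_k:=\bigl\{S^k_{s_k}\le S^k_0+\epsilon_k\pi_{k-1},\quad
    h^{u_k}_{N_k}(w^{N_{k+1}})\ge1-\epsilon\bigr\}
\]
satisfies $\mu_Z(E_k)\ge1-2\epsilon_k$. So $E_*:=\bigcap_kE_k$ has
probability at least $1-2\epsilon$. Each $E_k$ is determined by the
noise up to $s_k$, and \eqref{eq:cost} gives, for all $T\ge1$,
\[
  \E_{\mu_Z}(S_T\I_{E_*})
  \le\sum_k\E_{\mu_Z}(S^k_T\I_{E_k})
  \le\sum_k\frac{S^k_0+\epsilon_k\pi_{k-1}}{(1-\epsilon)\pi_{k-1}}
  \le\frac{S_0+2\epsilon}{1-\epsilon}.
\]
Since $\omega\in E$ almost surely, Fatou's lemma gives
$1-2\epsilon\le(S_0+2\epsilon)/(1-\epsilon)$. Letting $\epsilon\to0$,
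we obtain $S_0\ge1$. Therefore $\UP(E)=1$. \qed

\section{Conclusion}

Two questions remain open. First, suppose that the coefficients are
bounded and Markov and that the martingale problem is well posed from
every point. Game I shows that its solution need not emerge. Does it
emerge if $d=1$, or if $a$ is everywhere non-singular? The example in
the Remark does not decide this, because it has no solution from the
point $1$.

Second, Theorem~\ref{thm:jumps} requires $\mathcal L$ to take values in
the continuous functions. It would be useful to find a counterpart of
condition (M) for measurable jump kernels.

\end{document}
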